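# Exact standard quantum limits for number-phase uncertainty of bosons and fermions in a double-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikary *et al* [arXiv:1710.03597] defined a standard quantum limit (SQL) for $N$ atoms in a double well through an uncertainty relation for the unitary phase-difference operator. Their limit depends on the state, and unentangled atoms can go below it. Here we determine the limit that unentangled atoms actually obey, for every $N\ge2$. For bosons, two explicit inequalities are necessary and sufficient for the number moments and the phase fluctuation to be those of an unentangled state. They give the whole SQL curve in the number-phase plane. We also prove that no unentangled state of bosons, fermions or distinguishable particles has a smaller phase fluctuation than a balanced condensate. This fixes the single-shot SQL for estimating an unknown phase at finite $N$. As applications, we show that interacting bosons exhibit phase squeezing for every $N$, whereas ideal fermions starting from a Slater determinant never do.

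## 1. Introduction

The population imbalance and the relative phase are the basic variables of atoms in a double-well (DW) trap. Since the atom number $N$ is conserved, the relative phase can be described by a unitary operator of Pegg–Barnett type [1–3]. Adhikary *et al* [4] derived an uncertainty relation for this operator and took its right-hand side as the SQL. In the few-atom dynamics that they studied, they found phase squeezing for two fermions but none for bosons (see also [5]). They suggested fermionic exchange symmetry as the cause.

In interferometry, the SQL is the best performance available without entanglement between the particles [6, 7]. Complete sets of squeezing inequalities of this kind have been developed for the first and second moments of the collective spin [8, 9]. They do not cover the phase operator, which is an $N$-body observable. The sharp number-angle relations of Busch, Kiukas and Werner [10] constrain all states of a rotor. The number-phase criteria of [11, 12] test entanglement between two modes or two ensembles, and the criterion of [11] is violated even by an ideal condensate.

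The closest results concern the non-unitary phase operator. Holevo's inequality [13] implies that the phase dispersion of unentangled particles is at least $1/(N+1)$. This bound is not attained, and it is false for the unitary operator. Derka, Bužek and Ekert [14] found the optimal phase measurement for one particular input, $N$ identical balanced qubits. We know of no proof that this input is optimal at finite $N$, nor of an exact limit that accounts for number fluctuations.

Our main findings are as follows. First, we characterize all number-phase data that unentangled bosons can produce (Theorem 1). Second, we obtain the exact phase SQL for any particle statistics (Theorem 2). Third, we show that the squeezing parameters of [4] both flag unentangled states and miss entangled ones, and we give optimal replacements. Fourth, we prove that bosonic phase squeezing occurs in the DW model of [4].

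Section 2 defines the operators. Section 3 states and derives the limits. Section 4 applies them to the DW, and section 5 concludes.

## 2. Quantum phase operators

### 2.1. Bosonic phase-difference operators

Let $N\ge 2$, write $|n\rangle=|n,N-n\rangle$, and let $\hat W=\hat N_1-\hat N_2$. We combine the cosine and sine operators into

$$\hat E=\hat C_{12}+i\hat S_{12}=\sum_{n=0}^{N-1}|n\rangle\langle n+1|+\eta\,|N\rangle\langle0|,\qquad|\eta|\le1.\tag{1}$$

The unitary operator of [4] has $\eta=1$. Other values with $|\eta|=1$ correspond to other reference phases, and $\eta=0$ gives the Carruthers–Nieto operator [15]. The phase fluctuation is

$$\Delta E_\phi^2=1-|\langle\hat E\rangle|^2,\tag{2}$$

which equals $\Delta C_{12}^2+\Delta S_{12}^2$ when $|\eta|=1$.

For $\eta=1$, the relation of [4] reads

$$\Delta E_\phi\,\frac{\Delta W}{N}\ge\Delta_{\rm SQL}=\frac1N\Big|\langle\hat E\rangle-(N+1)\big\langle\,|N\rangle\langle0|\,\big\rangle\Big|.$$

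The squeezing parameters defined there are $\Sigma_p=\Delta E_\phi^2-\Delta_{\rm SQL}$ and $\Sigma_w=\Delta W^2/N^2-\Delta_{\rm SQL}$.

As usual, a bosonic state is called *unentangled* if it is a mixture of condensates

$$|z,\varphi\rangle=\sum_{n=0}^N\sqrt{b_n}\,e^{in\varphi}|n\rangle,\qquad b_n=\binom Nnp^nq^{N-n},\qquad p=\frac{1+z}2,\quad q=\frac{1-z}2.$$

With $u=z^2$, define

$$A_N(u)=\sum_{n=0}^{N-1}\sqrt{b_nb_{n+1}},\qquad F_N(u)=A_N(u)+|\eta|\,2^{-N}(1-u)^{N/2}.\tag{3}$$

These functions are continuous on $[0,1]$ and vanish at $u=1$. In a condensate,

$$\langle\hat W\rangle=Nz,\qquad\langle\hat W^2\rangle=N+N(N-1)z^2,\qquad\langle\hat E\rangle=e^{i\varphi}A_N(u)+\eta\, e^{-iN\varphi}2^{-N}(1-u)^{N/2}.\tag{4}$$

Thus $|\langle\hat E\rangle|\le F_N(z^2)$, with equality when $\eta e^{-i(N+1)\varphi}=|\eta|$.

### 2.2. Fermionic phase-difference operators

For fermions we allow any number of spin and orbital states in each well. Let $\Pi_n$ project onto the states with $n$ particles in well 1. We consider all operators

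$$\hat E=\hat T+\eta\hat V,\qquad\hat T=\sum_{n=0}^{N-1}\Pi_n\hat T\,\Pi_{n+1},\qquad\hat V=\Pi_N\hat V\Pi_0,\qquad\|\hat T\|,\|\hat V\|\le1,\tag{5}$$

and define $\Delta E_\phi$ by (2). This class contains (1) and makes sense for any statistics. The spin-averaged fermionic operators of [4] are normalized differently, and we make no claim about them.

A fermionic state is called *unentangled* if it is a mixture of Slater determinants. For distinguishable particles, the term means a mixture of product states.

In each pure unentangled state, $P_n=\langle\Pi_n\rangle$ has the generating function

$$\sum_nP_ns^n=\prod_{i=1}^N(q_i+p_is),\qquad0\le p_i=1-q_i\le1.\tag{6}$$

This is immediate for product states and condensates. For a Slater determinant with orthonormal orbitals $v_i$, let $Q$ be the one-particle projector onto well 1. Then $\langle s^{\hat N_1}\rangle=\det[\delta_{ij}+(s-1)\langle v_i|Q|v_j\rangle]$, so the $p_i$ are the eigenvalues of the matrix $\langle v_i|Q|v_j\rangle$. This is a standard property of determinantal processes [16].

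## 3. Standard quantum limits and their derivation

### 3.1. Phase coherence of a condensate

To pass from condensates to their mixtures we use concavity, as Sørensen and Mølmer [17] did with convexity for spin squeezing. The required property is the following.

**Lemma 1.** *For $N\ge2$ and $|\eta|\le1$, $F_N$ is strictly decreasing and strictly concave on $[0,1]$.*

*Proof.* Let $0<z<1$ and put

$$g(x)=\sqrt{\frac{N-x}{x+1}},\qquad G(x)=g(N-x)=\sqrt{\frac{x}{N+1-x}}.$$

For $0\le n<N$ we have $g(n)G(n+1)=1$ and

$$\sqrt{b_nb_{n+1}}=\sqrt{p/q}\;g(n)\,b_n=\sqrt{q/p}\;G(n+1)\,b_{n+1}.\tag{7}$$

The logarithmic $z$-derivative of this quantity is $(2n+1)/4p-(2N-2n-1)/4q$. Write $n'=N-n$ and $w=n-n'$. Summing over $n$ and using (7) gives

$$-2\sqrt{1-z^2}\;\frac{dA_N}{dz}=\sum_{n=0}^Nb_n\big[(2n'+1)G(n)-(2n+1)g(n)\big].$$

The identity $(2n'+1)^2n(n+1)-(2n+1)^2n'(n'+1)=(N+1)w$ shows that the bracket equals $w\,\kappa(|w|)$, where

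$$\kappa=\frac{N+1}{\sqrt{(n+1)(n'+1)}\,(2n+1)(2n'+1)\,[\sigma(n)+\sigma(n')]},\qquad\sigma(x)=\tfrac12\sqrt{1-(2x+1)^{-2}}.$$

The function $\sigma$ is concave on $[0,\infty)$. At fixed $n+n'=N$, each of $(n+1)(n'+1)$, $(2n+1)(2n'+1)$ and $\sigma(n)+\sigma(n')$ therefore decreases as $|w|$ grows. Hence $\kappa$ is positive and increasing. Its two largest values satisfy

$$\kappa(N)=\frac1{\sqrt N},\qquad\kappa(N-2)\le\frac{N+1}{2\sqrt N\,(2N-1)}\le\frac1{2\sqrt N}.\tag{8}$$

In terms of $u$, we have found

$$-\frac{dA_N}{du}=\frac{K(u)}{4\sqrt{1-u}},\qquad K(u)=\frac1z\sum_nb_n\,w\,\kappa(|w|).\tag{9}$$

Put $z=\tanh\lambda$ and pair $w$ with $-w$. Since $\sum_nb_nw=Nz$, the ratio $K/N$ is the mean of $\kappa$ in the probability distribution

$$\nu_\lambda(w)\propto w\binom N{(N+w)/2}\sinh(w\lambda),\qquad w>0.$$

The $\lambda$-derivative of the $\nu_\lambda$-mean of any function is its covariance with $w\coth(w\lambda)$. The latter increases with $w$, so the mean of any nondecreasing function is nondecreasing in $u$.

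By (8), $\kappa$ is the sum of a nondecreasing function and $\delta_{|w|,N}/(2\sqrt N)$. Moreover,

$$\nu_\lambda(N)=\frac{p^N-q^N}z=2^{1-N}\sum_{j\ge0}\binom N{2j+1}u^j.$$

It follows that

$$K\ge N\kappa(N)\nu_\lambda(N)\ge2^{1-N}N^{3/2},\qquad K'\ge\frac{\sqrt N}{2}\frac{d\nu_\lambda(N)}{du}\ge2^{-N}\sqrt N\binom N3.$$

The first bound and (9) show that $A_N$, and hence $F_N$, is strictly decreasing. Differentiating again,

$$-4\sqrt{1-u}\,F_N''=K'+\frac K{2(1-u)}-|\eta|2^{-N}N(N-2)(1-u)^{(N-3)/2}.$$

The right-hand side is at least

$$2^{-N}\Big[\sqrt N\binom N3+N^{3/2}-N(N-2)\Big].$$

For $N=2,3$ this is positive because $N^{3/2}>N(N-2)$. For $N\ge4$ it is positive because $\sqrt N(N-1)\ge6$ gives $\sqrt N\binom N3\ge N(N-2)$. ∎

### 3.2. Bosons

Describe the number statistics by

$$m=\frac{\langle\hat W\rangle}N,\qquad\zeta=\frac{\langle\hat W^2\rangle-N}{N(N-1)},\qquad\xi_n=\frac{\Delta W^2}N=1+(N-1)\zeta-Nm^2.$$

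**Theorem 1.** *Given real $m$, $\zeta$ and $R\ge0$, there is an unentangled state of $N$ bosons with these values of $m$ and $\zeta$ and with $|\langle\hat E\rangle|=R$ if and only if*

$$m^2\le\zeta\le1\qquad\text{and}\qquad R\le F_N(\zeta).\tag{10}$$

*Consequently, for each $\xi_n\in[0,N]$, the least phase fluctuation of an unentangled state is*

$$\min\Delta E_\phi^2=1-F_N(\zeta_*)^2,\qquad\zeta_*=\max\Big\{1-\xi_n,\ \frac{\xi_n-1}{N-1}\Big\}.\tag{11}$$

*Proof.* Denote the average over a mixture of condensates by a bar. By (4), $m=\bar z$ and $\zeta=\overline{z^2}$, so $m^2\le\zeta\le1$. Lemma 1 and Jensen's inequality give

$$|\langle\hat E\rangle|\le\overline{F_N(z^2)}\le F_N(\zeta).$$

Conversely, assume (10). Mix the condensates $z=\pm\sqrt\zeta$ with weights $(1\pm m/\sqrt\zeta)/2$, or take $z=0$ if $\zeta=0$. Give them a common $\varphi$ with $\eta e^{-i(N+1)\varphi}=|\eta|$. This state has the prescribed $m$ and $\zeta$, and $|\langle\hat E\rangle|=F_N(\zeta)$. Averaging it over $\varphi$ preserves $m$ and $\zeta$ and makes $\langle\hat E\rangle$ vanish. Mixtures of these two states realize every $R\in[0,F_N(\zeta)]$.

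Finally, $0\le m^2\le\zeta$ is equivalent to $1-\zeta\le\xi_n\le1+(N-1)\zeta$. The smallest admissible $\zeta$ at given $\xi_n$ is therefore $\zeta_*$. Since $F_N$ is decreasing, (11) follows. ∎

The first condition in (10) is a known number-squeezing inequality [8]. The second condition, and the completeness of the pair, are the new content. They lead to the squeezing parameters

$$\tilde\Sigma_w=\xi_n-(1-m^2),\qquad\tilde\Sigma_p=\Delta E_\phi^2-\big[1-F_N(\max\{\zeta,0\})^2\big].\tag{12}$$

If either is negative, the bosons are entangled. If neither is, no test based on $\langle\hat W\rangle$, $\Delta W$ and $\Delta E_\phi$ can establish entanglement.

### 3.3. Fermions and distinguishable particles

Here the $p_i$ in (6) may all differ, and a separate argument is needed.

**Theorem 2.** *For every $N\ge2$, every operator (5), and every unentangled state of bosons, fermions or distinguishable particles,*

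$$|\langle\hat E\rangle|\le F_N(0)=2^{-N}\left[|\eta|+\sum_{n=0}^{N-1}\sqrt{\binom Nn\binom N{n+1}}\right].\tag{13}$$

*The bound is attained for each statistics, provided that fermions have at least $N$ one-particle states in each well.*

The core of the theorem is that, among the distributions (6), the symmetric binomial maximizes

$$\mathcal A(P)=\sum_{n=0}^{N-1}\sqrt{P_nP_{n+1}}.$$

The analogous statement for entropy is due to Shepp and Olkin [18]. The symmetric binomial is also extremal for a different discrete Fisher information, studied in [19].

We use Hoeffding's theorem [20, Theorem 3] in the following form. If $f$ has nonnegative second differences on $\{0,\dots,N\}$ and $P$ is given by (6), then $\sum_nP_nf(n)\le\sum_nb_nf(n)$, where $b_n$ is binomial with $p=N^{-1}\sum_ip_i$.

**Lemma 2.** *Let $c=2$ for $N\le6$ and $c=5/2$ for $N\ge7$. For $1\le t\le c$, the function $tg+G$ has nonnegative second differences on $\{0,\dots,N\}$.*

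*Proof.* With $M=N+1$,

$$G''(x)=\frac M4\,\frac{4x-M}{x^{3/2}(M-x)^{5/2}},\qquad g''(x)=\frac M4\,\frac{3M-4-4x}{(N-x)^{3/2}(x+1)^{5/2}}.$$

On $[1,N/2]$ we have $g''>0$. Also $G''\ge0$ there unless $1\le x<M/4$, which requires $M\ge5$. In that case we use $x+1\le2x$, $N-x<M-x$ and $x(M-4x)\le M^2/16$ to obtain

$$-\frac{G''}{g''}\le\frac{2^{5/2}\,x\,(M-4x)}{(2M-4)(3M/4)}\le\frac{\sqrt2}6\,\frac M{M-2}\le\frac{5\sqrt2}{18}<\frac25.$$

Reflection about $N/2$ exchanges $g$ and $G$. Hence $tg+G$ is convex on $[1,N-1]$ for $2/5\le t\le5/2$. This settles the second differences centred at $2,\dots,N-2$.

Those centred at $1$ and $N-1$ equal $t\alpha_N-\beta_N$ and $\alpha_N-t\beta_N$, where

$$\alpha_N=\sqrt N-\sqrt{2(N-1)}+\sqrt{\frac{N-2}3},\qquad\beta_N=\frac2{\sqrt N}-\sqrt{\frac2{N-1}}\ge0.$$

It suffices to show $\alpha_N\ge c\beta_N$. For $N=2,3,4$, substitution gives $\alpha_N=2\beta_N$ exactly. For $N=5,6$, we have $\alpha_N>0.40$ and $\beta_N<0.19$. For $N=7$, we have $\alpha_7>0.47$ and $\beta_7<0.18$.

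For real $N\ge7$,

$$2\sqrt{N-1}\,\frac{d\alpha_N}{dN}\ge\sqrt{\tfrac67}-\sqrt2+\tfrac1{\sqrt3}>0,\qquad\frac{d\beta_N}{dN}=\frac{(N-1)^{-3/2}}{\sqrt2}-N^{-3/2}<0,$$

so the inequality persists. ∎

*Proof of Theorem 2.* Since $|\langle\hat E\rangle|$ is convex in the state, we may take a pure unentangled state. The Cauchy–Schwarz inequality gives

$$|\langle\hat E\rangle|\le\mathcal A(P)+|\eta|\sqrt{P_0P_N},\qquad\sqrt{P_0P_N}=\prod_i\sqrt{p_iq_i}\le2^{-N}.$$

It remains to prove $\mathcal A(P)\le A_N(0)$. We need three estimates.

First, $A_N(0)$ is $N/2$ times the mean of $[(k+1)(N-k)]^{-1/2}$, with $k$ binomial with parameters $N-1$ and $1/2$. The mean of $(k+1)(N-k)$ is $(N^2+N+2)/4$. Jensen's inequality gives

$$A_N(0)^2\ge\frac{N^2}{N^2+N+2}.\tag{14}$$

Second, if $P$ has mean $\mu$ and variance $v$, Holevo's inequality [13] states that

$$\mathcal A(P)^2\le\frac{4v}{4v+1}.\tag{15}$$

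To check it, extend $\psi_n=\sqrt{P_n}$ by zero to all integers. Then $\mathcal A=\sum_n(n-\mu)\psi_n(\psi_{n-1}-\psi_{n+1})$. Two applications of Cauchy–Schwarz give

$$\mathcal A^2\le v\Big[4-\sum_n(\psi_{n-1}+\psi_{n+1})^2\Big]\le4v(1-\mathcal A^2).$$

Third, the arithmetic-geometric mean inequality, with $g(n)G(n+1)=1$ and $g(N)=G(0)=0$, gives for every $t>0$

$$\mathcal A(P)\le\sum_{n=0}^NP_nf_t(n),\qquad f_t=\frac{tg+G}{2\sqrt t}.$$

Let $p=1-q=N^{-1}\sum_ip_i$. By exchanging the wells we may assume $p\ge1/2$. For $1\le t\le c$, Lemma 2 and Hoeffding's theorem yield

$$\mathcal A(P)\le\Phi_t(p):=\sum_n\binom Nnp^nq^{N-n}f_t(n).\tag{16}$$

By (7), $\Phi_{p/q}(p)=A_N((p-q)^2)$, which is at most $A_N(0)$ by Lemma 1. We now distinguish three cases.

(i) *$p\le cq$.* Take $t=p/q$ in (16).

(ii) *$p>cq$ and $N\le8$.* Take $t=c$. The function $\Phi_c$ is convex, because $\Phi_c''$ is $N(N-1)$ times an average of second differences of $f_c$. It is therefore enough to bound it at the ends of $[c/(1+c),1]$. At the left end it is at most $A_N(0)$, as in (i). At the right end, $\Phi_c(1)^2=N/(4c)$. By (14), this is at most $A_N(0)^2$ whenever $N^2+N+2\le4cN$. That condition holds for $2\le N\le6$ with $c=2$, and for $N=7,8$ with $c=5/2$.

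(iii) *$p>cq$ and $N\ge9$.* Now $p>5/7$, and

$$4v=4\sum_ip_iq_i\le4Npq<\frac{40N}{49}\le\frac{N^2}{N+2}.$$

Equations (15) and (14) give $\mathcal A(P)\le A_N(0)$. This proves (13).

For attainment, take an unentangled state $\psi$ with all $p_i=1/2$. For fermions, one such state is $\prod_{j=1}^N2^{-1/2}(\hat c_{1j}^\dagger+\hat c_{2j}^\dagger)|{\rm vac}\rangle$. Define $\hat E$ by (1), with $|n\rangle$ replaced by the normalized vector $e^{-in\varphi}\Pi_n\psi$ and with $\eta e^{-i(N+1)\varphi}=|\eta|$. Equation (4) then gives equality. ∎

## 4. Results and discussions

The limits given by (13) for small $N$ are:

| $N$ | $A_N(0)$ | least $\Delta E_\phi^2$, $\eta=0$ | least $\Delta E_\phi^2$, $\eta=1$ |
|---|---|---|---|
| 2 | $1/\sqrt2$ | 0.500 | 0.084 |
| 3 | $(3+2\sqrt3)/8$ | 0.347 | 0.129 |
| 4 | $(1+\sqrt6)/4$ | 0.256 | 0.145 |

By (14) and (15), both limits equal $1/N+O(N^{-2})$ for large $N$. For a few atoms, the vacuum coupling changes the limit substantially.

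Theorem 2 also applies to phase estimation. Let a uniformly distributed phase $\theta$ be imprinted by $e^{i\theta\hat N_1}$, and let it be estimated by an arbitrary measurement $\hat M(d\tilde\theta)$. Put $\hat X=\int e^{i\tilde\theta}\hat M(d\tilde\theta)$, so that $\|\hat X\|\le1$. Averaging over $\theta$ shows that the mean of $e^{i(\tilde\theta-\theta)}$ is $\langle\sum_n\Pi_n\hat X\Pi_{n+1}\rangle$. This operator has the form (5) with $\eta=0$, so the modulus of the mean is at most $A_N(0)$. The value reached in [14] is therefore optimal over all unentangled inputs and all measurements.

### 4.1. Bosons

We take $\eta=1$ unless stated otherwise.

**Comparison with the earlier parameters.** The uncertainty relation of [4] holds for all states, but its right-hand side does not separate entangled from unentangled ones.

- For the condensate $z=\varphi=0$ with $N=2$, one finds $\Sigma_p=(11-8\sqrt2)/16<0$.
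- For a condensate with $u\to1$ and any $N$, we have $\Delta W^2/N^2=(1-u)/N$, while $\Delta_{\rm SQL}\sim\frac12\sqrt{(1-u)/N}$. Hence $\Sigma_w<0$ for $u$ close to 1.
- The entangled state $(|N\rangle+e^{i\gamma}|0\rangle)/\sqrt2$ has $\Sigma_p=1/4$ and $\Sigma_w=1/2$, so neither parameter detects it.

The last state has $\zeta=1$ and $|\langle\hat E\rangle|=1/2$, which gives $\tilde\Sigma_p=-1/4$. For $N\ge3$, its two-particle reduced state equals that of an equal mixture of $|N\rangle$ and $|0\rangle$. Thus (10) detects entanglement that no inequality in the first and second collective-spin moments can detect.

Up to a constant, and with $\hbar=1$, the symmetric tight-binding Hamiltonian of [4] is

$$\hat H=-J(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+\frac U4\hat W^2,\qquad J>0.\tag{17}$$

The interaction range enters only through $U=U_0-U_{lr}$, the difference between the on-site and inter-site interactions.

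**Two bosons, initially one in each well.** The state $|1,1\rangle$ is coupled with matrix element $-2J$ to $|+\rangle=(|2,0\rangle+|0,2\rangle)/\sqrt2$, which lies higher in energy by $U$. At time $\pi/\sqrt{U^2+16J^2}$, the state is proportional to $|1,1\rangle+r|+\rangle$ with $r=4J/U$. Therefore

$$\langle\hat E\rangle=\frac{\sqrt2\,r+\eta r^2/2}{1+r^2}.\tag{18}$$

For repulsion, this exceeds $F_2(0)=(2\sqrt2+1)/4$ precisely when

$$4\,\frac{2\sqrt2-1}{2\sqrt2+1}<\frac UJ<4.\tag{19}$$

At $U=2\sqrt2J$ the phase fluctuation vanishes. For $U/J$ just below 4, the state is close to the balanced condensate, so the original parameter $\Sigma_p$ is negative too. A pair of bosons can thus be phase squeezed by either definition.

For attraction, the same window holds for $|U|/J$ with $\eta=-1$. The value $U/J\approx-3.3$ used in [4] lies in this window, although it was analysed there with $\eta=1$.

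**Any $N$, initially all in one well.** The matrix of (17) is tridiagonal with nonzero off-diagonal entries. Its eigenvalues are therefore simple, and its eigenvectors have definite parity. As $J/U\to0$, two eigenvectors tend to $(|N\rangle\pm|0\rangle)/\sqrt2$. Call their energies $\epsilon_\pm$.

At time $\pi/(2|\epsilon_+-\epsilon_-|)$, the evolved state approaches $(|N\rangle\pm i|0\rangle)/\sqrt2$ up to a global phase. Hence $\tilde\Sigma_p\to-1/4$. For every $N$ and either sign of a sufficiently strong interaction, the dynamics beats the SQL at the given number fluctuation.

**Any $N$, weak attraction.** The ground state at $U=0$ is the balanced condensate $\psi_0$. The vector $(\hat W^2-N)\psi_0$ is an eigenvector of the hopping term with excitation energy $4J$. The first-order correction to the ground state is thus $-(U/16J)(\hat W^2-N)\psi_0$, and

$$\langle\hat E\rangle=F_N(0)-\frac U{8J}\,{\rm Cov}\big(h,w^2\big)+O(U^2),\qquad h(n)=f_1(n)+\tfrac12(\delta_{n0}+\delta_{nN}).$$

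The covariance is taken in the symmetric binomial distribution. By Lemma 2, $f_1$ is symmetric and convex, so $h$ is a nondecreasing, nonconstant function of $|w|$. The covariance is therefore positive. For every $N\ge2$, a sufficiently weak attraction takes the ground state beyond even the absolute limit (13).

### 4.2. Fermions

A one-body Hamiltonian, even a time-dependent one, maps Slater determinants to Slater determinants. Canonical thermal states of an ideal Fermi gas are mixtures of them. By Theorem 2, non-interacting fermions prepared in any such state obey (13) at all times. This holds for any $N$ and does not need the tight-binding approximation. For the operators (5), the Pauli principle alone cannot produce phase squeezing.

Interacting fermions can be squeezed. For two spin-half fermions, consider the two doubly occupied states and the singlet with one particle in each well. With a suitable choice of signs, the Hamiltonian on these three states has the same matrix as (17) for $N=2$. Defining $\hat E$ by (1) on this subspace reproduces (18) and (19). With matching operators, two fermions and two bosons show identical phase squeezing.

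The two statistics do differ in number squeezing. A Slater determinant with one particle in each well has $\langle\hat W^2\rangle=0$, which (10) forbids for unentangled bosons.

## 5. Conclusions and outlook

We have determined the SQL for the phase-difference operator exactly at every particle number. For bosons, (10) describes all unentangled number-phase data and (11) gives the limiting curve, so the parameters (12) cannot be improved using the same observables. The absolute phase limit (13) is common to bosons, fermions and distinguishable particles. The DW model exhibits bosonic phase squeezing for every $N$.

For fermions we have found the absolute limit, but not its full dependence on the number fluctuation. That curve remains open, as do the exact limits for states with a bounded entanglement depth.
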